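# Topological field theories on open-closed surfaces with arbitrary tangential structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stern and Szegedy classified open-closed $r$-spin topological field theories by knowledgeable $\Lambda_r$-Frobenius algebras. We remove the restriction on the structure. For every tangential structure $B\to BO(2)$, orientable or not, and every structure on the free boundary, we give generators and relations for the 2-dimensional open-closed bordism category. This classifies the corresponding field theories with values in any symmetric monoidal category. For pin$^\pm$ structures, spin structures with a discrete symmetry, and their $r$-fold analogues, the answer is a graded Frobenius structure governed by a group, an orientation character and one distinguished element. The general case adds invertible elements indexed by a relative second homotopy group and by a fundamental groupoid.

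## 1 Introduction

Oriented 2-dimensional topological field theories (TFTs) correspond to commutative Frobenius algebras [Koc]. Their open-closed versions correspond to knowledgeable Frobenius algebras [Laz, MS, LP].

Theories on surfaces with more structure have been classified one structure at a time. Closed theories with a principal bundle for a discrete group are treated in [Tur], and open-closed equivariant and spin theories in [MS]. Closed oriented theories with a map to a general space are treated in [PT, ST]. For unoriented surfaces see [TT, AN], and for their closed equivariant versions [Tag, KT]. The open sector alone is understood for many structures, including pin$^\pm$ [DK, Ste, Gia]. There are also pin$^-$ state sums [Tzl] and classifications of fully extended theories [CS, MSt], but a non-extended theory need not come from either. Stern and Szegedy [SS] classified closed and open-closed $r$-spin theories, and their theorem is our starting point.

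In this paper we treat all tangential structures at once. To our knowledge the result is new already for closed pin$^\pm$ theories.

### Combinatorial model

We first consider structures described by a group $\Gamma$, a character $w:\Gamma\to\{\pm1\}$, and an element $z$ which records a full rotation of a tangent vector. Such a structure is a $\Gamma$-bundle over the space of tangent directions of the surface, and the free boundary is labelled by a $\Gamma$-set $L$. The $r$-spin case is $\Gamma=\mathbb Z/r$, with $w$ trivial, $z$ a generator and $L$ a point. An arbitrary tangential structure can be deformed to one of this kind away from finitely many discs and half-discs.

### Classification

**Main Theorem.** *Let $\theta$ be any 2-dimensional tangential structure, with any structure on the free boundary, and let $\mathcal S$ be a symmetric monoidal category. Symmetric monoidal functors from the open-closed $\theta$-bordism category to $\mathcal S$ are equivalent to $\theta$-Frobenius algebras in $\mathcal S$.*

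These algebras are given by the explicit equations of Definitions 4.1.1, 4.1.2 and 4.2.1. When $z=1$, the closed axioms are those of Turaev [Tur] and Kapustin–Turzillo [KT], and the crosscap Cardy condition is an equivariant form of the one in [AN]. Encoding a second homotopy group by invertible elements is an idea of Porter and Turaev [PT].

The proof does not use the earlier classifications. It rests on the connectedness of the pants graph [HT, PP] and on a surgery argument for arcs in the style of Hatcher [Hat]. We work with ordinary categories throughout, and make no claim about higher-categorical refinements such as [BSZ].

### Structure of the paper

Section 2 defines the bordism categories and Section 3 develops the combinatorial model. Section 4 introduces the algebras and gives examples. Section 5 proves the classification, first for $\Gamma$-structures (Theorem 5.2.1) and then in general (Theorem 5.3.1).

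## 2 The open-closed $\theta$-bordism category

### 2.1 Open-closed surfaces

A *surface* is a compact smooth 2-manifold with corners, not necessarily orientable, whose boundary is divided into *ports* and *free boundary*. The ports are disjoint circles (*closed* ports) and intervals (*open* ports). The corners are the endpoints of the open ports.

Each port is an input or an output. Its *time direction* is the normal direction which points into the surface at an input and out of it at an output. We suppress the collars used for gluing.

### 2.2 Tangential structures

**Definition 2.2.1.** A *tangential structure* $\theta$ consists of a CW complex $B$, a real plane bundle $V\to B$, and a fibration $B_\partial\to Y$, where $Y\to B$ is the circle bundle of directions in $V$.

A *$\theta$-structure* on a surface $\Sigma$ is a bundle map $T\Sigma\to V$, invertible on fibres, together with a lift to $B_\partial$ of the map from the free boundary to $Y$ given by the inward normal.

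The objects of $\mathrm{Bord}^\theta$ are compact 1-manifolds $M$ with a $\theta$-structure on $M\times\mathbb R$ that is constant in time. The morphisms are $\theta$-surfaces whose inputs and outputs are identified with the source and target, up to diffeomorphism and homotopy of the structure relative to the ports. Disjoint union makes this category symmetric monoidal.

The choice $B_\partial=\emptyset$ gives the closed bordism category. The choice $B_\partial=Y$ leaves the free boundary unconstrained, as in [SS]. A theory for disconnected $B$ is one theory for each component, so we assume that $B$ is connected.

## 3 A combinatorial model for structured surfaces

### 3.1 $\Gamma$-structures

Fix a group $\Gamma$, a homomorphism $w:\Gamma\to\{\pm1\}$ with kernel $G$, and an element $z\in G$ such that
$$\gamma z\gamma^{-1}=z^{w(\gamma)}\qquad(\gamma\in\Gamma).$$
Fix also a left $\Gamma$-set $L$. Let $U\Sigma$ be the circle bundle of tangent directions of $\Sigma$.

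**Definition 3.1.1.** A *$\Gamma$-structure* on $\Sigma$ is a principal $\Gamma$-bundle $P\to U\Sigma$ with the following data.

1. Each $p\in P$ carries an orientation of the underlying tangent plane. It depends continuously on $p$, and $p$ and $p\gamma$ have the same orientation exactly when $\gamma\in G$. Write $pR(t)$ for the transport of $p$ along the rotation of its direction through the angle $t$, measured in its own orientation. We require $pR(2\pi)=pz$.
2. Each $p$ over an inward normal of the free boundary has a label $\lambda(p)\in L$. The label is locally constant and satisfies $\lambda(p\gamma^{-1})=\gamma\lambda(p)$.

Note that
$$p\gamma R(t)=pR(w(\gamma)t)\gamma. \tag{3.1}$$

Let $\alpha$ be a path in $U\Sigma$, with chosen elements $p,q\in P$ over its ends. Its *holonomy* is defined by saying that $\alpha$ transports $p$ to $q\cdot\mathrm{hol}(\alpha)$. Thus $\mathrm{hol}(\beta\circ\alpha)=\mathrm{hol}(\beta)\mathrm{hol}(\alpha)$. The holonomy of an immersed arc means that of its tangent direction. A structure is determined by its holonomies and labels, and isotopies of $\Sigma$ lift to $P$.

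If $\Sigma$ has a nowhere zero vector field, we may restrict $P$ to it. This identifies the bundles in (1) with $\Gamma$-bundles on $\Sigma$ whose quotient by $G$ is the orientation cover. We then speak of holonomy *along the field*. If $\Sigma$ is flat, parallel transport lifts to $P$ and commutes with $\Gamma$ and with all $R(t)$.

A *marking* of a port is an interior base point and an element $p\in P$ over the time direction there. A marked port is determined by its *type*, defined as follows.

- A closed port has type $g\in G$ if the time direction, carried once round the port in the direction of $pR(\pi/2)$, has holonomy $gz$.
- An open port has type $(x,y)=\big(\lambda(pR(\pi/2)),\lambda(pR(-\pi/2))\big)$. In each entry, $p$ is first carried along the port to the endpoint at which that direction is the inward normal.

The category $\mathrm{Bord}^{\Gamma,L}$ has finite lists of types as objects. Its morphisms are isomorphism classes of surfaces with $\Gamma$-structure and marked ports.

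An output of type $\mathsf t$ marked by $p$ can be regarded as an input marked by $pR(\pi)$. It then has the *dual type* $\bar{\mathsf t}$, where
$$\bar g=g^{-1}z^{-2},\qquad \overline{(x,y)}=(z^{-1}y,x).$$

### 3.2 The data attached to a tangential structure

Given $\theta$, we make two choices. The classification holds for any such choices.

- Choose a subcomplex $B'\subset B$ which contains the 1-skeleton and for which $Y'=Y|_{B'}$ is aspherical. The 1-skeleton itself always works.
- Choose a covering space $B'_\partial\to Y'$ and a map $B'_\partial\to B_\partial$ over $Y$ which meets every path component. One copy of the contractible universal cover for each component always works.

Let $\theta'=(B',V|_{B'},B'_\partial)$. Fix $y_0\in Y'$ and an orientation of its plane. Put $\Gamma=\pi_1(Y',y_0)$, with loops composed from right to left. Let $w$ be the orientation character of $V$, let $z$ be the class of the oriented fibre, and let $L$ be the fibre of $B'_\partial$ over $y_0$.

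**Lemma 3.2.1.** $\mathrm{Bord}^{\theta'}\simeq\mathrm{Bord}^{\Gamma,L}$.

*Proof.* A $\theta'$-structure gives a map $U\Sigma\to Y'$. The pullback of the universal cover satisfies (1), and lifts to the covering $B'_\partial$ are the same as labels.

Over a disc, the space of bundle maps to $V|_{B'}$ is equivalent to the frame bundle $X'$ of $V|_{B'}$, which is the double cover of $Y'$ given by $w$. The groupoid of $\Gamma$-structures on the disc is the fundamental groupoid of $X'$. Since the components of $X'$ are aspherical, the usual induction over the cells of $\Sigma$ identifies homotopy classes of $\theta'$-structures with isomorphism classes of $\Gamma$-structures, relative to the ports. ∎

The difference between $\theta$ and $\theta'$ is recorded by three further data.

- The group $K=\pi_2(Y,Y',y_0)$, with its boundary map $\partial:K\to G$ and its $\Gamma$-action $k\mapsto{}^\gamma k$.
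- The groupoid $\mathcal X$ with object set $L$, in which $\mathcal X_{x,y}$ is the set of homotopy classes of paths from $y$ to $x$ in the fibre of $B_\partial\to Y$ over $y_0$. The group $\Gamma$ acts on $\mathcal X$ by monodromy.
- Elements $\kappa_{k,y}\in\mathcal X_{\partial k\cdot y,\,y}$ for $k\in K$ and $y\in L$. To obtain $\kappa_{k,y}$, lift the loop $\partial k$ to $B'_\partial$ starting at $y$, and push the lift into the fibre of $B_\partial$ using the disc $k$.

### 3.3 Elementary bordisms and cutting

We draw surfaces in the oriented plane with time running south. Closed inputs are holes, and closed ports are based at their southernmost points. Unless stated otherwise, markings have the standard orientation and are joined by direct paths with trivial holonomy along the southward field. The normal of a circle makes one full turn, so the type of a hole is the holonomy of the anticlockwise loop around it along this field.

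We write $C_g$ and $A_{x,y}$ for the closed and open types. The *elementary bordisms* are the following.

- The products $C_g\otimes C_h\to C_{gh}$ and $A_{x,y}\otimes A_{y,y'}\to A_{x,y'}$, with the first input drawn on the left.
- The units $1\in C_1$ and $1_x\in A_{x,x}$. These are a disc and a half-disc with one output.
- The traces $\varepsilon$ on $C_{z^{-2}}$ and $\tau$ on $A_{x,zx}$. These are a disc and a half-disc with one input. We write $\mathrm{tr}$ for either.
- The cylinder or strip $\rho_\gamma$ with holonomy $\gamma$. It replaces a marking $p$ by $p\gamma^{-1}$.
- The half-disc with one hole, $\iota_y:C_g\to A_{gy,y}$.
- The crosscap $\xi_\gamma$, for $\gamma\notin G$. This is the flat Möbius band
$$M=\mathbb R\times[-1,1]\,/\,(s,t)\sim(s+1,-t),$$
with a closed output marked by $q$ at $(0,-1)$. The core, run eastwards, has holonomy $\gamma$ with respect to $qR(\pi/2)$. The boundary has holonomy $\gamma^2$, so the output has type $\gamma^2z^{-1}$.

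In the picture of $\mathrm{tr}(b'b)$, the arc from the left input to the right one makes an anticlockwise U-turn. This bordism is therefore the cylinder or strip with two inputs marked $pR(\pi)$ and $p$. It is a nondegenerate pairing of $\bar{\mathsf t}$ with $\mathsf t$. Its copairing is the cylinder or strip with two outputs, which we denote by $\sum e_i\otimes e^i$, with $e_i$ of type $\mathsf t$.

Let $c\subset\Sigma$ be a two-sided curve, or an arc with ends on the free boundary, marked by $p$ over a normal direction. Cutting along $c$ creates two inputs. One is marked $p$ and lies on the side into which $p$ points. The other is marked $pR(\pi)$. We recover $\Sigma$ by inserting $e_i$ into the first and $e^i$ into the second.

Cutting along a one-sided curve creates one closed input, and we recover $\Sigma$ by inserting a crosscap.

A *planar piece* is a connected orientable surface of genus zero in which at most one boundary circle contains free boundary. It is *rooted* if it has exactly one output, and this output is open whenever there is free boundary.

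A *star* in a rooted piece is a family of embedded arcs, one from each input base point to the output base point. The arcs are disjoint except at the output and tangent to the time direction at both ends. We order them from left to right at the output, using the orientation of its marking.

**Lemma 3.3.1.** *A rooted piece with a star of holonomies $\gamma_1,\dots,\gamma_n$ is the bordism*
$$(b_1,\dots,b_n)\longmapsto\rho_{\gamma_1}(b_1)\cdots\rho_{\gamma_n}(b_n), \tag{3.2}$$
*where $\iota$ is applied to the closed factors if the output is open. Any two stars are related by isotopies, the following moves and their inverses.*

- **(S1)** *Wind the arc of a closed input of type $g$ once round that input. Its holonomy $\gamma$ becomes $\gamma(gz)^{\pm1}$.*
- **(S2)** *If the $i$-th input is closed of type $g$, lead the $(i+1)$-st arc over it, so that the two arcs exchange places. If both holonomies were trivial, the new arc has holonomy $g$.*

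*Proof.* Change the input markings so that all $\gamma_i=1$. A diffeomorphism takes the star to the standard one in the picture of the iterated product. The holonomies and labels then agree, which gives (3.2).

In (S1) we insert the tangent lift of the port, whose holonomy is $gz$. In (S2) we insert an anticlockwise loop round the hole, and the total turning of the arc remains zero. This gives the stated holonomies.

Using (S2), move all closed inputs to the end of the order. The arcs of the open inputs are then parallel to the boundary, hence unique up to isotopy. The remaining arcs form a star in a disc with holes. The framed braid group acts transitively on such stars. It is generated by twists about holes and half-twists of adjacent holes, and these give (S1) and (S2). ∎

**Lemma 3.3.2.** *Suppose that cutting along $c$ leaves a rooted piece, and that the arcs $\alpha_1,\alpha_2$ of a star start on the two sides of the same point of $c$. Mark $c$ so that $\alpha_2$ starts at the input $e^i$ and has trivial holonomy. Then the holonomy of $\alpha_1$ is that of the following loop at the output: turn clockwise through $\pi$, run backwards along $\alpha_2$, and return along $\alpha_1$.*

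*Proof.* Let $q$ mark the output. The arc $\alpha_2$ transports $pR(\pi)$ to $q$. Run backwards, it therefore transports $qR(-\pi)$ to $p$. ∎

## 4 Frobenius algebras

### 4.1 Knowledgeable $(\Gamma,L)$-Frobenius algebras

Let $\mathcal S$ be a symmetric monoidal category with unit $\mathbb I$. We write morphisms in terms of elements, and a change in the order of the variables stands for the symmetry of $\mathcal S$.

A pairing $\mathrm{tr}(b'b)$ is *nondegenerate* if there is a copairing $\sum e_i\otimes e^i$, necessarily unique, with
$$\sum e_i\,\mathrm{tr}(e^ib)=b,\qquad\sum\mathrm{tr}(b'e_i)\,e^i=b'.$$
In the open sector we write the copairing as $\sum f_j\otimes f^j$.

**Definition 4.1.1.** A *closed $\Gamma$-Frobenius algebra* consists of objects $C_g$ for $g\in G$, and morphisms
$$C_g\otimes C_h\to C_{gh},\qquad 1:\mathbb I\to C_1,\qquad\varepsilon:C_{z^{-2}}\to\mathbb I,$$
$$\rho_\gamma:C_g\to C_{\gamma g^{w(\gamma)}\gamma^{-1}}\quad(\gamma\in\Gamma),\qquad\xi_\gamma:\mathbb I\to C_{\gamma^2z^{-1}}\quad(\gamma\notin G).$$
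They satisfy the following axioms, in which $a\in C_g$.

- **(C1)** The product is associative and unital. The $\rho_\gamma$ form an action of $\Gamma$, by unital automorphisms for $\gamma\in G$ and by unital anti-automorphisms otherwise.
- **(C2)** $ab=\rho_g(b)a$ and $\rho_{gz}(a)=a$.
- **(C3)** $\varepsilon\rho_\gamma=\varepsilon$, and the pairings $C_{\bar g}\otimes C_g\to\mathbb I$ are nondegenerate.
- **(C4)** $H(g,h)=H(ghz,h)$ for $g,h\in G$, where $H(g,h)=\sum\rho_h(e_i)e^i$ with $e_i\in C_g$.
- **(C5)** $\rho_\delta\xi_\gamma=\xi_{\delta\gamma\delta^{-1}}$ for $\delta\in G$, and $\rho_\delta\xi_\gamma=\xi_{\delta z\gamma^{-1}\delta^{-1}}$ for $\delta\notin G$.
- **(C6)** $\xi_\gamma\,a=\rho_{\gamma g}(a)\,\xi_{\gamma g}$.
- **(C7)** $\xi_\gamma\xi_\delta=\sum\rho_{\gamma z^{-1}}(e_i)e^i$, where $e^i\in C_{\gamma\delta}$.

**Definition 4.1.2.** A *knowledgeable $(\Gamma,L)$-Frobenius algebra* consists of a closed $\Gamma$-Frobenius algebra $C$, objects $A_{x,y}$ for $x,y\in L$, and morphisms
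$$A_{x,y}\otimes A_{y,y'}\to A_{x,y'},\qquad 1_x:\mathbb I\to A_{x,x},\qquad\tau:A_{x,zx}\to\mathbb I,\qquad\iota_y:C_g\to A_{gy,y}.$$
It also has morphisms $\rho_\gamma$ from $A_{x,y}$ to $A_{\gamma x,\gamma y}$ for $\gamma\in G$, and to $A_{\gamma y,\gamma x}$ for $\gamma\notin G$. We omit the subscript of $\iota$ when the rest of a formula determines it. The axioms are as follows.

- **(O1)** The statements of (C1) hold for $A$.
- **(O2)** $\tau\rho_\gamma=\tau$ and $\tau(ff')=\tau(\rho_{z^{-1}}(f')f)$. The pairings $A_{z^{-1}y,x}\otimes A_{x,y}\to\mathbb I$ are nondegenerate.
- **(O3)** $\iota$ preserves products and units and commutes with every $\rho_\gamma$.
- **(O4)** $\iota(a)f=\rho_g(f)\iota(a)$ for $a\in C_g$.
- **(O5)** (Cardy condition.) For $f\in A_{gy,z^{-1}y}$, with $e_i\in C_g$ and $f_j\in A_{x,y}$,
$$\sum\iota_x(e_i)\,\tau(\iota(e^i)f)=\sum\rho_g(f_j)\,f\,f^j.$$
- **(O6)** (Crosscap Cardy condition.) With $f_j\in A_{x,\gamma z^{-2}x}$,
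$$\iota_x(\xi_\gamma)=\sum\rho_{\gamma z^{-1}}(f_j)\,f^j.$$

If $a\in C_g$, $b\in C_h$ and $gh=z^{-2}$, then (C2) gives $ab=\rho_{z^{-1}}(b)a$. So in both sectors
$$\mathrm{tr}(bb')=\mathrm{tr}(\rho_{z^{-1}}(b')b). \tag{4.1}$$
It follows that the copairing for $\bar{\mathsf t}$ is obtained from the one for $\mathsf t$ as
$$\sum e^i\otimes\rho_{z^{-1}}(e_i). \tag{4.2}$$

### 4.2 $\theta$-Frobenius algebras

**Definition 4.2.1.** Let $\Gamma,L,K,\mathcal X,\kappa$ be attached to $\theta$ as in Section 3.2. A *$\theta$-Frobenius algebra* is a knowledgeable $(\Gamma,L)$-Frobenius algebra together with morphisms
$$u_k:\mathbb I\to C_{\partial k}\quad(k\in K),\qquad v_\varphi:\mathbb I\to A_{x,y}\quad(\varphi\in\mathcal X_{x,y}),$$
such that
$$\begin{gathered}
u_ku_l=u_{kl},\qquad u_1=1,\qquad\rho_\gamma u_k=u_{({}^\gamma k)^{w(\gamma)}},\\
v_\varphi v_\psi=v_{\varphi\psi},\qquad v_{\mathrm{id}_x}=1_x,\qquad\rho_\gamma v_\varphi=v_{(\gamma\varphi)^{w(\gamma)}},\\
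\iota_y(u_k)=v_{\kappa_{k,y}}.
\end{gathered} \tag{4.3}$$

Algebras of each of these kinds form a groupoid, whose morphisms are the isomorphisms preserving all the structure.

### 4.3 Examples

**Example 4.3.1 ($r$-spin).** Take $\Gamma=\mathbb Z/r$ generated by $z$, with $w$ trivial and $L$ a point. There are no crosscaps. Our $C_{z^n}$ is the object $C_{n+1}$ of [SS], and $\rho_z^{\pm1}$ is the Nakayama automorphism. Axiom (C4) plays the role of their second twist relation. This is the case of the Main Theorem treated in [SS, Cor. 5.2.2].

Axiom (O3) is not displayed in the arXiv version of their definition, although their comparison with [LP] indicates that it is intended. It is needed. For $r=1$, take $A=C=\mathbb C$, $\tau=1$, $\iota=\mu$ and $\varepsilon=\mu^2$. All the other axioms hold for every scalar $\mu\ne0$.

**Example 4.3.2 (spin with symmetry, and pin).** A spin structure twisted by a discrete fermionic symmetry group $\Gamma$ is the case in which $z$ is the fermion parity and $w$ records time reversal. For pin$^+$ we have $\Gamma=\mathbb Z/2\times\mathbb Z/2$. For pin$^-$ we have $\Gamma=\langle\gamma\rangle\cong\mathbb Z/4$, with $w(\gamma)=-1$ and $z=\gamma^2$.

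Here is a pin$^-$ algebra in super vector spaces, with $L$ a point. Let $A=\mathbb C1\oplus\mathbb Ce$, with $e$ odd and $e^2=1$. Let $C_1=\mathbb C1$ and $C_z=\mathbb Ce$, and let $\iota$ be the inclusion. Put
$$\rho_\gamma(e)=ie,\qquad\tau(1)=\sqrt2,\qquad\varepsilon(1)=1,\qquad\xi_{\gamma^{\pm1}}=(1\mp i)/\sqrt2.$$
The axioms are checked on the basis $1,e$. The two pin$^-$ projective planes receive the values $(1\mp i)/\sqrt2$, their Arf–Brown invariants (compare [Tzl]).

**Example 4.3.3 (simply connected $B$).** Suppose that $B$ is simply connected, as for spin$^c$ structures, and that $B_\partial=Y$. Up to homotopy we may take $B'$ to be a point. Then $\Gamma=\mathbb Z$ and $K=\pi_2(B)$, and $\partial$ is the Euler number up to sign. Take $B'_\partial=Y'$. A $\theta$-theory is then a framed theory together with a multiplicative family of $\rho_z$-invariant elements $u_k\in C_{\partial k}$ satisfying $u_1=1$ and $\iota(u_k)=1$.

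## 5 Topological field theories on structured open-closed surfaces

### 5.1 A knowledgeable Frobenius algebra in $\mathrm{Bord}^{\Gamma,L}$

Cutting a surface into planar pieces and choosing stars expresses it in terms of elementary bordisms and copairings. We call this expression a *reading* of the cut surface. The next lemma will show both that the axioms are necessary and that they suffice.

**Lemma 5.1.1.** *Each surface in (a)–(d) has one output and two ways of being cut. For every $\Gamma$-structure, and suitable markings of the inputs and the cuts, the two readings are the two sides of the indicated axiom. Every instance of the axiom arises in this way.*

- **(a)** *The two-holed projective plane, cut along either of its one-sided curves: (C6).*
- **(b)** *The one-holed Klein bottle, cut along two disjoint one-sided curves or along its nonseparating two-sided curve: (C7).*
- **(c)** *The Möbius band with one open port, cut along its core or along a transverse arc: (O6).*
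- **(d)** *The annulus with one open port on each boundary circle, cut along its core or along a transverse arc: (O5).*

*In addition:*

- **(e)** *The one-holed torus, cut along a fixed nonseparating curve, has the reading $H(g,h)$, and the pairs $(g,h)\in G^2$ parametrize its structures. Its mapping class group is generated by two elements which change $(g,h)$ to $(g,hgz)$ and to $(ghz,h)$.*

*Proof.* Let $q$ mark the output. Each surface has free fundamental group and a nowhere zero vector field. The holonomies and labels used as parameters below therefore take all values allowed by $w$, and they determine the structure.

(a) Remove from $M$ a small disc around $(0,-\frac12)$. Mark this hole so that the vertical arc to the output has trivial holonomy, and let $g$ be its type. Let $c$ be the core, joined to the output by an arc passing west of the hole. If its holonomy is $\gamma$, the reading is $\xi_\gamma a$.

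Let $c'$ follow the core but dip below the hole. It is not homologous to $c$ modulo 2. As a based loop it is the anticlockwise loop around the hole followed by $c$, so its holonomy is $\gamma g$.

After cutting along $c'$, take as the first arc of the star the one that leaves the hole, turns east, follows $c'$ once round, and turns south to the output. Take as the second arc the vertical one from $c'$. The first arc transports
$$q\mapsto qR(\pi/2)\mapsto qR(\pi/2)\gamma g\mapsto q\gamma g.$$
The reading is therefore $\rho_{\gamma g}(a)\xi_{\gamma g}$.

(b) Take the quotient of $\mathbb R^2$ by $(s,t)\mapsto(s+1,-t)$ and $(s,t)\mapsto(s,t+2)$, and remove a small disc around $(0,\frac12)$. Base the output at the westernmost point of this disc. Then $q$ points east, and the arcs of a star are ordered from south to north.

The one-sided curves are $t=0$ and $t=1$. Join them to the base point by vertical segments west of the hole, and let $\sigma_0,\sigma_1$ be their eastward holonomies with respect to $q$.

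The crosscap at $t=1$ is marked by $qR(-\pi/2)$, so its parameter is $\delta=\sigma_1$. The crosscap at $t=0$ is marked by $qR(\pi/2)$, so its core is run westwards, starting from $qR(\pi)$. By (3.1), parallel transport gives
$$qR(\pi)\mapsto q\sigma_0^{-1}R(\pi)=qR(\pi)\sigma_0^{-1}z.$$
Its parameter is thus $\gamma=\sigma_0^{-1}z$, and the first reading is $\xi_\gamma\xi_\delta$.

Now cut along the two-sided curve $s=\pm\frac12$. Let $\alpha_2$ run eastwards from $(-\frac12,0)$ to the base point. Let $\alpha_1$ run westwards from $(\frac12,0)$, pass below the hole, and turn clockwise to the base point. The loop of Lemma 3.3.2 transports
$$q\mapsto qR(-\pi)\mapsto q\sigma_0^{-1}R(-\pi)=qR(\pi)\sigma_0^{-1}\mapsto q\sigma_0^{-1}.$$
So $\alpha_1$ has holonomy $\sigma_0^{-1}=\gamma z^{-1}$.

The cut circle, run northwards and based along $\alpha_2$, is homotopic to the loop $t=1$ followed by the inverse of the loop $t=0$. Indeed, in $\mathbb R^2$ the two paths bound a region containing no lift of the hole. Its holonomy is $\sigma_0^{-1}\sigma_1=\gamma\delta z$. Hence $e^i$ has type $\gamma\delta$, and the second reading is the right side of (C7).

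(c) Use $M$ with an open output around $(0,-1)$. Cutting along the core gives $\iota_x(\xi_\gamma)$.

Cut instead along $s=\pm\frac12$. Let $\alpha_1$ and $\alpha_2$ run along the core from the west and from the east, and then turn south. The loop of Lemma 3.3.2 transports
$$q\mapsto qR(-3\pi/2)=qR(\pi/2)z^{-1}\mapsto qR(\pi/2)\gamma z^{-1}\mapsto q\gamma z^{-1}.$$
The reading is $\sum\rho_{\gamma z^{-1}}(f_j)f^j$. The labels are forced by the requirement that this product be defined and have right label $x$.

(d) Draw the annulus in the plane. Put the output at the bottom of the outer circle and the input $f$ at the bottom of the inner circle, joined by a vertical arc of trivial holonomy. Let $g$ be the anticlockwise holonomy along the southward field.

Cut along the vertical arc at the top, and let $\alpha_1$ and $\alpha_2$ descend on the west and east sides. The loop of Lemma 3.3.2 goes once round anticlockwise with total turning zero, so its holonomy is $g$. The reading is $\sum\rho_g(f_j)ff^j$.

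Cut instead along the core, marked at its bottom point. The outer piece is $\iota_x(e_i)$. In the inner piece, the vertical arc transports the marking of the closed input to $pR(\pi)$, where $p$ marks $f$. The anticlockwise U-turn in the picture of $\tau(\iota(e^i)f)$ does the same. The two annuli are therefore isomorphic, and we obtain the left side of (O5).

(e) Let $c_1$ be the cut curve, and let $(\alpha_1,\alpha_2)$ be a star as in Lemma 3.3.2. The reading is $H(g,h)$. Join $\alpha_1$ to $\alpha_2$ by an anticlockwise U-turn to obtain a simple closed curve $c_2$ which meets $c_1$ once. Its tangent lift has holonomy $hz$, by Lemma 3.3.2. The tangent lift of $c_1$, suitably oriented and based along $\alpha_2$, has holonomy $gz$.

The loops $c_1,c_2$ freely generate the fundamental group, and the boundary is $c_2c_1c_2^{-1}c_1^{-1}$. The mapping class group is generated by the Dehn twists about these two curves. With suitable signs, they act by
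$$(c_1,c_2)\mapsto(c_1,c_2c_1)\qquad\text{and}\qquad(c_1,c_2)\mapsto(c_1c_2,c_2).$$
Both twists preserve the homotopy class of the framing in which $c_1$ and $c_2$ have winding number zero. They therefore act by the same formulas on the tangent lifts, and hence on the pair $(gz,hz)$. ∎

**Proposition 5.1.2.** *The elementary bordisms form a knowledgeable $(\Gamma,L)$-Frobenius algebra in $\mathrm{Bord}^{\Gamma,L}$.*

*Proof.* Axioms (C1), (C2), (O1), (O3) and (O4) follow from Lemma 3.3.1. Nondegeneracy was shown in Section 3.3. The traces are invariant because a disc or half-disc with one marked port is determined by the type of that port. Axioms (C4), (C6), (C7), (O5) and (O6) follow from Lemma 5.1.1.

For cyclicity in (O2), regard the trace as a small half-disc at a point $o$ of the free boundary, and move $o$ anticlockwise past the last open input. The arc of that input becomes the first arc of the star, and its U-turn changes from anticlockwise to clockwise. Its holonomy thus changes from $1$ to $z^{-1}$. The other arcs are prolonged along the boundary and keep their holonomies.

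Axiom (C5) is immediate for $\delta\in G$. For $\delta\notin G$, put $q'=qR(\pi/2)$. The new marking, rotated through $\pi/2$, is $q''=q'R(-\pi)\delta^{-1}$, and the core is now run backwards. Parallel transport takes $q''$ to
$$q'\gamma^{-1}R(-\pi)\delta^{-1}=q'R(\pi)\gamma^{-1}\delta^{-1}=q''\,\delta z\gamma^{-1}\delta^{-1}.\qquad∎$$

### 5.2 Generators and relations for $\mathrm{Bord}^{\Gamma,L}$

We use the following theorem of Hatcher–Thurston [HT] and Papadopoulos–Penner [PP, Thm. 6.3]; see also [StSz, §3]. A *pants decomposition* is a family of disjoint one- or two-sided simple closed curves which cuts a surface into pairs of pants.

*Any two pants decompositions of a connected compact surface with $\chi<0$ are related by isotopies and finitely many moves. Each move takes place in one component of the surface cut along the unchanged curves, and is of one of the following kinds.*

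1. *In a four-holed sphere, one curve is replaced by another.*
2. *In a one-holed torus, one nonseparating curve is replaced by another.*
3. *In a two-holed projective plane, which has exactly two isotopy classes of one-sided curves, these two are exchanged.*
4. *In a one-holed Klein bottle, the unique nonseparating two-sided curve is exchanged with a pair of disjoint one-sided curves.*

**Theorem 5.2.1.** *Evaluation on the elementary bordisms is an equivalence from $\mathrm{Fun}^\otimes(\mathrm{Bord}^{\Gamma,L},\mathcal S)$ to the groupoid of knowledgeable $(\Gamma,L)$-Frobenius algebras in $\mathcal S$.*

*Proof.* Every bordism is a composite of tensor products of elementary bordisms, copairings and symmetries. Isomorphisms of algebras preserve copairings, and monoidal natural transformations are invertible because all objects have duals. Evaluation is therefore fully faithful. It remains to construct a functor from a given algebra $(A,C)$.

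**Step 1: rooted pieces.** For a rooted piece $D$, define $F(D)$ by formula (3.2). It is unchanged by the moves (S1) and (S2), by (C2), (O3) and (O4). Hence it does not depend on the star.

If one rooted piece is glued into an input of another, their stars can be concatenated and the holonomies multiply. The order of the inner arcs is reversed exactly when the connecting arc has holonomy outside $G$. By (C1), (O1) and (O3), $F$ therefore respects such gluing. In particular it respects changes of marking.

**Step 2: planar pieces with inputs only.** Let $D$ be such a piece. Choose a point $o$, on the free boundary if there is any and in the interior otherwise. Remove a small half-disc or disc around $o$ to obtain a rooted piece $D_o$, and put
$$Z(D)=\mathrm{tr}\circ F(D_o).$$
This is independent of the marking of the new output, because the traces are invariant. It is unchanged when $o$ moves by an isotopy. It is also unchanged when $o$ passes an open port, by (O2) and the computation in Proposition 5.1.2. So $Z(D)$ is well defined.

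For any surface $E$, let $E^{\mathrm{in}}$ be obtained by turning the outputs into inputs of dual type. If $E$ is a rooted piece, then $E^{\mathrm{in}}$ is $E$ followed by the pairing. Placing $o$ in the pairing gives
$$Z(E^{\mathrm{in}})(b',b)=\mathrm{tr}\big(b'\,F(E)(b)\big). \tag{5.1}$$

Let a curve or arc $c$, marked by $p$, cut $D$ into planar pieces $D_1$ and $D_2$. We claim that $Z(D)$ is obtained from $Z(D_1)\otimes Z(D_2)$ by inserting the copairing.

If $c$ is a curve, let $D_1$ be a side without free boundary. Replacing $p$ by $pR(\pi)$ exchanges the roles of the two new inputs and changes the marking $p$ to $pz$. By (4.2), this does not affect the claim. We may thus assume that $p$ points into $D_2$. Then $D_1$ is a rooted piece with output $c$. Placing $o$ in $D_2$, the claim follows from Step 1 and (5.1).

**Step 3: decompositions.** Let $\Sigma$ have inputs only. A *decomposition* $\mathcal D$ is a finite family of disjoint simple closed curves, and arcs with ends on the free boundary, which cuts $\Sigma$ into planar pieces. Decompositions exist by the classification of surfaces.

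Mark the cuts. Define $Z(\Sigma,\mathcal D)$ by inserting copairings and crosscaps into the tensor product of the values of the pieces. This is invariant under isomorphisms, and in particular under isotopies of $\mathcal D$. By Step 2 we have:

> $(*)$ Adding a marked two-sided curve or arc to a decomposition does not change its value.

The value does not depend on the markings. For a one-sided curve this is (C5). For a two-sided curve or an arc, add a parallel copy with the new marking and delete the original, using $(*)$ twice.

We now show that $Z(\Sigma,\mathcal D)$ is independent of $\mathcal D$. We may assume that $\Sigma$ is connected.

**Step 4: surfaces without free boundary.** Given two decompositions, remove three small discs disjoint from both. The original values are recovered by inserting units, so we may assume $\chi(\Sigma)<0$.

If a piece is a disc or an annulus, it meets a different piece along a two-sided curve, since otherwise $\chi(\Sigma)\ge0$. Delete that curve using $(*)$. When no such pieces remain, add curves to obtain a pants decomposition.

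It remains to check the four moves, each on the component in which it takes place. By (5.1) and nondegeneracy, we may turn one port of that component into an output and compare readings.

- For move 1, both values equal that of the uncut piece, by $(*)$.
- For move 2, the function $H$ satisfies $H(g,hgz)=H(g,h)$ by (C2), and $H(ghz,h)=H(g,h)$ by (C4). By Lemma 5.1.1(e), it is invariant under the mapping class group. That group is transitive on nonseparating curves.
- For moves 3 and 4, a diffeomorphism identifies the component and its one-sided curves with the model in Lemma 5.1.1(a) or (b). The values agree by (C6) or (C7).

**Step 5: surfaces with free boundary.** We first eliminate all closed curves from $\mathcal D$. If there are any, then by connectedness some curve $c$ borders a piece with free boundary. There are three cases.

- *The curve is two-sided, and its other side has no free boundary.* The union of the two pieces is a planar piece, so we delete $c$ by $(*)$.
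- *The curve is two-sided, and the pieces on both sides have free boundary.* These pieces may coincide. Join the two sides of $c$ to the free boundary by disjoint paths within the pieces. The frontier of a thin neighbourhood of $c$ and these paths consists of two arcs, which we add by $(*)$. They cut off an annulus with one open port on each boundary circle. By Lemma 5.1.1(d) and (O5), we may replace $c$ by a transverse arc.
- *The curve is one-sided.* In the same way, one new arc cuts off a Möbius band with one open port. By Lemma 5.1.1(c) and (O6), we may replace $c$ by a transverse arc.

Each case reduces the number of closed curves. It therefore suffices to compare two decompositions $\mathcal D,\mathcal D'$ consisting of arcs. Put them in general position and induct on the number of crossings. If there are none, then $\mathcal D\cup\mathcal D'$ refines both, and $(*)$ applies.

Otherwise, follow an arc of $\mathcal D'$ that meets $\mathcal D$ from one of its ends to its first crossing, which lies on some $\alpha\in\mathcal D$. Let $\alpha'$ and $\alpha''$ run parallel to the two halves of $\alpha$, and then along the two sides of this initial segment to the free boundary. They are disjoint from $\mathcal D$, and we add them by $(*)$.

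The arcs $\alpha,\alpha',\alpha''$ cut off a thin disc, which is different from the piece on the other side of $\alpha$. Deleting $\alpha$ therefore leaves a decomposition, and it has the same value by $(*)$. It has one crossing fewer with $\mathcal D'$. This completes the induction.

**Step 6: the functor.** We now have a well-defined value $Z(\Sigma)$ for every surface with inputs only. It is multiplicative under disjoint union. Any family of cuts extends to a decomposition, so cutting corresponds to inserting copairings and crosscaps.

For a bordism with $m$ outputs, put
$$Z(\Sigma)(b)=\sum e_{i_1}\otimes\dots\otimes e_{i_m}\;Z(\Sigma^{\mathrm{in}})(e^{i_1},\dots,e^{i_m},b).$$
Cutting a composite along the glued ports shows that $Z$ respects composition. By (5.1) it agrees with $F$ on rooted pieces, so it preserves identities and symmetries. It sends each elementary bordism to the corresponding structure morphism of $(A,C)$. ∎

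### 5.3 Generators and relations for $\mathrm{Bord}^\theta$

Let $\theta'$ be as in Section 3.2, and let $X\supset X'$ be the frame bundles of $V$ and $V|_{B'}$.

A *compression* of a $\theta$-structure over a graph in $\Sigma$ is a $\theta'$-structure over that graph, together with a homotopy from its image to the given structure. We consider only graphs which meet the free boundary in finitely many vertices. The pair $(X,X')$ is 1-connected, and $B'_\partial$ meets every path component of $B_\partial$. This has two consequences.

1. A compression over a subgraph extends over the whole graph.
2. Any two compressions over an interior point are homotopic.

By (1), every object of $\mathrm{Bord}^\theta$ is isomorphic to the image of a $\theta'$-object. We may therefore work with ports that carry marked $\theta'$-structures.

In the planar picture, a $\theta$-structure on a disc is a map to $X$. Discs with one output are thus classified by $\pi_2(X,X')=K$. Call the disc of class $k$ the bordism $u_k$. Its output has type $\partial k$.

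A half-disc deformation retracts onto its port. A $\theta$-structure on it, relative to the port, therefore amounts to a path in the fibre of $B_\partial\to Y$. So half-discs with an output of type $(x,y)$ are classified by $\mathcal X_{x,y}$. Call them $v_\varphi$.

These bordisms satisfy (4.3), already as identities between the classes in $K$ and $\mathcal X$. Placing discs or half-discs side by side is the product in $K$ or $\mathcal X$. Changing the marking by $\gamma$ gives the action of $\gamma$. When $w(\gamma)=-1$ it also reflects the picture, which inverts the class. The last equation of (4.3) is the definition of $\kappa$.

**Theorem 5.3.1.** *For every tangential structure $\theta$, evaluation on the elementary bordisms and on the $u_k$ and $v_\varphi$ is an equivalence from $\mathrm{Fun}^\otimes(\mathrm{Bord}^\theta,\mathcal S)$ to the groupoid of $\theta$-Frobenius algebras in $\mathcal S$.*

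*Proof.* A *net* in $\Sigma$ is a finite graph $\Theta$ which contains the ports, meets the free boundary only in vertices, and has discs and half-discs as its complementary regions. By (1), every net has a compression that is constant on the ports.

Use such a compression to deform the structure into a $\theta'$-structure on a regular neighbourhood $N$ of $\Theta$, and mark the new inputs of $N$. Then $\Sigma$ is obtained from the $\theta'$-surface $N$ by inserting bordisms $u_k$ and $v_\varphi$. Hence the listed bordisms, with the copairings, generate $\mathrm{Bord}^\theta$, and evaluation is fully faithful as before.

Now let a $\theta$-Frobenius algebra be given. Lemma 3.2.1 and Theorem 5.2.1 provide a functor $Z'$ on $\mathrm{Bord}^{\theta'}$. Define $Z(\Sigma,\Theta)$ by inserting the corresponding algebraic elements $u_k$ and $v_\varphi$ into $Z'(N)$. By the equivariance in (4.3), this does not depend on the new markings. It is unchanged by isotopies of the net and by homotopies of the compression or of the $\theta$-structure.

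*Enlarging the net does not change the value.* Let $\Theta\subset\Theta'$, with the compression extended. Each region $E$ of $\Theta$ becomes a rooted $\theta'$-piece whose inputs are filled with regions of $\Theta'$. By Lemma 3.3.1, $E$ is built from these regions using $\rho$, $\iota$, products and units. The equations (4.3) compute the class of $E$ from this expression. They also hold in $\mathcal S$, so the same expression there equals the element $u_k$ or $v_\varphi$ belonging to the class of $E$. This proves the claim.

*Any two compressed nets give the same value.* Let $\Theta_0$ and $\Theta_1$ be two such nets. After an isotopy, they meet only in the ports and in finitely many interior crossings. By (2), we may change the compression over $\Theta_1$ by a homotopy so that it agrees with the one over $\Theta_0$ at the crossings. The two then define a compression over $\Theta_0\cup\Theta_1$. Enlarge this graph to a net and extend the compression by (1). The resulting value equals both $Z(\Sigma,\Theta_0)$ and $Z(\Sigma,\Theta_1)$.

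Thus $Z(\Sigma)$ is well defined. Compressed nets glue along ports, so $Z$ respects composition and disjoint union. On a $\theta'$-surface we may take the constant compression. All inserted elements are then units, so $Z$ extends $Z'$. By construction it sends the bordisms $u_k$ and $v_\varphi$ to the given elements. ∎
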